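\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[A Short Proof of Stability for 3D Capillary-Gravity Waves]
{A Short Proof of the Stability of Solitary Capillary-Gravity Water Waves in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gui, Lai, Liu, Wei and Yang proved that the fully localized water waves modeled on the KP-I lump, in finite depth and with strong surface tension, are conditionally orbitally stable. We give a short proof of their theorem. The velocity potential is kept as an unknown on a fixed strip, so that the energy and the momentum are local functionals. The second variation at rest is then a sum of squares, and one weak compactness argument gives coercivity at the wave. The proof uses no expansion of the Dirichlet-to-Neumann operator, no spectral analysis of the linearized water wave problem, and no derivative of the waves with respect to their speed.
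\end{abstract}

\maketitle

\section{Introduction}

This paper concerns solitary waves on a three-dimensional layer of ideal fluid moving under gravity and surface tension. We choose units in which the density, the gravitational constant and the depth at rest equal one, and write $x=(x_1,x_2)$, $\nabla=(\partial_1,\partial_2)$ and $D=(\nabla,\partial_3)$. The fluid occupies
\[
\Omega(\eta)=\{(x,x_3)\in\R^3:\ -1<x_3<\eta(t,x)\}.
\]
For an irrotational flow with velocity $D\Phi$, the Euler equations become
\begin{equation}\label{euler}
\begin{cases}
\Delta\Phi=0 & \text{in }\Omega(\eta),\\
\partial_3\Phi=0 & \text{on }x_3=-1,\\
\partial_t\eta=\partial_3\Phi-\nabla\eta\cdot\nabla\Phi & \text{on }x_3=\eta,\\
\partial_t\Phi+\frac12|D\Phi|^2+\eta=\sigma\dv\dfrac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}} & \text{on }x_3=\eta.
\end{cases}
\end{equation}
The surface tension coefficient $\sigma>\frac13$ is fixed throughout.

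The state of the fluid is the pair $u=(\eta,\xi)$, where $\xi=\Phi|_{x_3=\eta}$. The right-hand side of the third equation defines the Dirichlet-to-Neumann operator $\xi\mapsto G(\eta)\xi$. In these variables \eqref{euler} is a Hamiltonian system, with energy and momentum
\begin{align*}
\cH(u)&=\int_{\R^2}\Big(\tfrac12\xi G(\eta)\xi+\tfrac12\eta^2+\sigma\big(\sqrt{1+|\nabla\eta|^2}-1\big)\Big)dx,\\
\cP(u)&=\int_{\R^2}\xi\,\partial_1\eta\,dx .
\end{align*}
The Cauchy problem is locally well posed for data smoother than the energy can control \cite{ABZ}. Following Mielke \cite{Mielke}, one therefore asks for \emph{conditional} stability: a solution should stay near the wave in the energy norm for as long as it exists and remains bounded in a stronger norm.

Fully localized solitary waves with $\sigma>\frac13$ were first obtained by Groves and Sun \cite{GS}. Buffoni, Groves, Sun and Wahl\'en \cite{BGSW} found such waves by minimizing $\cH$ at fixed $\cP$, and proved that the set of minimizers is conditionally stable. Gui, Lai, Liu, Wei and Yang \cite{GLLWY} constructed waves $\bar u=(\bar\eta,\bar\xi)$ of speed $c=(1+\ep^2)^{-1/2}$ by perturbing the explicit lump of the KP-I equation; they are recalled in Theorem~\ref{exist}. For a related construction, see Groves and Wahl\'en \cite{GW}.

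The stability of each individual wave $\bar u$ is the main theorem of \cite{stab}. The proof there follows the energy--momentum method of Benjamin \cite{Benjamin} and Grillakis, Shatah and Strauss \cite{GSS}, as adapted to two-dimensional water waves in \cite{Mielke}. It eliminates $\xi$, differentiates $G(\eta)$ twice, and follows the spectrum of the resulting nonlocal operator to the KP-I limit. It then differentiates the family of waves with respect to $c$, and controls the nonlinear terms through the analyticity of $G(\eta)$ and its inverse. Our purpose is to prove the theorem without these steps.

Let $H^{1/2}_*(\R^2)$ be the completion of the Schwartz class in the norm $\|\nabla\xi\|_{H^{-1/2}}$, and put
\[
\sF=H^1(\R^2)\times H^{1/2}_*(\R^2),\qquad \|u\|_{\sF}=\|\eta\|_{H^1}+\|\xi\|_{H^{1/2}_*},
\]
\[
\sF_R=\{u\in\sF:\ \|\eta\|_{H^3}\le R\},\qquad
\dist(u)=\inf_{a\in\R^2}\|u(\cdot+a)-\bar u\|_{\sF}.
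\]

\begin{theorem}\label{main}
There is $\ep_0>0$ such that, for $0<\ep<\ep_0$, the wave $\bar u$ of speed $c=(1+\ep^2)^{-1/2}$ has the following property. Given $R,\rho>0$, one can find $\rho_0>0$ such that any solution $u\colon[0,T)\to\sF_R$ of \eqref{euler} which is continuous in $\sF$, conserves $\cH$ and $\cP$, and starts with $\|u(0)-\bar u\|_{\sF}<\rho_0$, satisfies
\[
\dist(u(t))\le C_\ep\dist(u(0))<\rho\qquad\text{for all }t\in[0,T).
\]
Here $0<T\le\infty$, and $C_\ep$ depends only on $\sigma$ and the wave.
\end{theorem}

This contains \cite[Theorem 1.1]{stab}, where the conclusion is $\dist(u(t))<\rho$ and the definition of $\sF_R$ also requires $\|\eta\|_{W^{1,\infty}}\le\min\{R,R^{-1}\}$. We take as given the same two results as that paper: the existence theorem of \cite{GLLWY}, which defines $\bar u$, and the theorem of Liu and Wei \cite{LW} that the KP-I lump is nondegenerate and has Morse index one. No lemma of \cite{stab} is used.

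The idea is to leave the potential in the problem instead of solving for it. On a flattened strip, $\cH+c\cP$ is the integral of an explicit function $F$ of $\eta$, $\nabla\eta$ and the gradient of the potential. Every expansion we need is then Taylor's formula for $F$ in $\R^6$. The second variation at rest is the sum of squares \eqref{squares}, which contains the KP-I energy and shows that only one direction in $\R^6$ is weakly controlled. The potential term of the linearized KP-I equation is read off from the restriction of $F$ to that line. The momentum constraint passes to the limit along with the second variation, so the usual slope condition is needed only for the lump, where it follows from scaling.

Several ingredients are borrowed. Treating the potential as a free unknown goes back to Luke \cite{Luke} and is the starting point of the existence proof in \cite{GS}. The flattening and the function spaces are those of \cite{BGSW}. The squares in \eqref{squares} correspond to the classical shallow water velocity profile, as in \cite{GN}. Comparing the second variation with its long-wave limit is the strategy of \cite{Mielke,stab}, and our compactness step is a version of the local compactness of the KP-I energy space \cite{dBS}. The scaling argument in the Appendix is the standard one of \cite{Weinstein,GSS}. Adding the square of a constraint to the Lyapunov functional is also a known device \cite{MS,Stuart}, as is the use of interpolation to absorb the remainder \cite{Mielke,VWW}.

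Section 2 sets up the local functional and expands it about a solitary wave. Section 3 proves that its second variation is coercive when $\ep$ is small. Section 4 deduces Theorem~\ref{main}. The Appendix puts the theorem of Liu and Wei in the form used in Section 3.

\section{Hamiltonian Formulation on a Fixed Strip}

Let $\Sigma=\R^2\times(0,1)$, with coordinates $(x,z)$. On $\Sigma$ we write $D=(\nabla,\partial_z)$, and we regard functions of $x$ as functions on $\Sigma$ when convenient. Let $H^1_*(\Sigma)$ be the completion of $C_c^\infty(\overline\Sigma)$ in the norm $\|D\varphi\|_{L^2}$; its elements are functions modulo constants. The trace $\varphi\mapsto\varphi|_{z=1}$ is bounded from $H^1_*(\Sigma)$ to $H^{1/2}_*(\R^2)$ and has a bounded right inverse \cite[Section 2.1]{BGSW}. Indeed, the least Dirichlet integral among the extensions of $\xi$ is $\int|k|\tanh|k|\,|\hat\xi|^2dk$, which is comparable to $\|\nabla\xi\|_{H^{-1/2}}^2$.

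Since $|\cP(\eta,\xi)|\le\|\eta\|_{H^1}\|\xi\|_{H^{1/2}_*}$, the momentum is a bounded bilinear form. If $\xi=\varphi|_{z=1}$, then
\begin{equation}\label{mom}
\cP(\eta,\xi)=\int_\Sigma\big(z\,\partial_1\eta\,\partial_z\varphi-\eta\,\partial_1\varphi\big).
\end{equation}
For $\varphi\in C_c^\infty(\overline\Sigma)$ this follows from $\xi=\int_0^1\partial_z(z\varphi)\,dz$ and an integration by parts in $x_1$. The general case follows by density.

Let $\eta\in H^1\cap W^{1,\infty}$ with $\inf\eta>-1$. We transfer potentials from $\Omega(\eta)$ to $\Sigma$ by
\begin{equation}\label{flat}
\varphi(x,z)=\Phi\big(x,-1+z(1+\eta(x))\big),
\end{equation}
so that $\nabla\varphi=\nabla\Phi+z\,\partial_3\Phi\,\nabla\eta$ and $\partial_z\varphi=(1+\eta)\partial_3\Phi$. Put $U=(\eta,\nabla\eta,\nabla\varphi,\partial_z\varphi)\in\R^6$ and $E(\eta,\varphi)=\int_\Sigma F(U)$, where
\begin{equation}\label{F}
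\begin{aligned}
F(U)={}&\frac{1+\eta}{2}\Big|\nabla\varphi-\frac{z\,\partial_z\varphi}{1+\eta}\nabla\eta\Big|^2+\frac{(\partial_z\varphi)^2}{2(1+\eta)}\\
&+\frac{\eta^2}{2}+\sigma\big(\sqrt{1+|\nabla\eta|^2}-1\big)+c\big(z\,\partial_1\eta\,\partial_z\varphi-\eta\,\partial_1\varphi\big).
\end{aligned}
\end{equation}
The dependence of $F$ on $z\in[0,1]$ is suppressed, and primes on $F$ denote derivatives in $U$. The first line of \eqref{F} integrates to $\frac12\int_{\Omega(\eta)}|D\Phi|^2$. By Dirichlet's principle and \eqref{mom},
\begin{equation}\label{dirichlet}
\cH_c(u):=\cH(u)+c\cP(u)=\min\big\{E(\eta,\varphi):\ \varphi\in H^1_*(\Sigma),\ \varphi|_{z=1}=\xi\big\},
\end{equation}
and the minimizer corresponds to the velocity potential. This is all we use about $G(\eta)$.

Now let $\bar u=(\bar\eta,\bar\xi)$ be a solitary wave, so that $\bar u(x_1-ct,x_2)$ solves \eqref{euler}, and assume that
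\begin{equation}\label{reg}
\bar\eta\in H^4(\R^2),\qquad\nabla\bar\xi\in H^3(\R^2),\qquad\|\bar\eta\|_{L^\infty}\le\tfrac14 .
\end{equation}
Denote its velocity potential by $\bar\Phi$, and define $\bar\varphi$ and $\bar U$ accordingly. After even reflection in the bed, $\bar\Phi$ is harmonic in
\[
\widetilde\Omega=\{|x_3+1|<1+\bar\eta(x)\}
\]
and equals $\bar\xi$ on both boundary components. By Sobolev embedding, $\nabla\bar\eta$ and $\nabla\bar\xi$ are bounded in $C^{1,1/2}$. Since $D\bar\Phi\in L^2$, local Schauder estimates, applied to $\bar\Phi$ minus a constant, show that $D\bar\Phi$ and $D^2\bar\Phi$ are bounded and continuous up to the boundary. In particular $D\bar\Phi\to0$ at infinity, and $\bar U\in L^2\cap L^\infty$.

Perturbations of $(\bar\eta,\bar\varphi)$ are written
\[
w=(v,\psi)\in\sW:=H^1(\R^2)\times H^1_*(\Sigma),\qquad W=(v,\nabla v,\nabla\psi,\partial_z\psi),
\]
and $\sW$ carries the norm $\|W\|_{L^2(\Sigma)}$. The second variation of $E$ at the wave is
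\[
B(w)=\int_\Sigma F''(\bar U)[W,W].
\]

\begin{lemma}\label{taylor}
There is a constant $C$, depending on the wave, such that for all $w\in\sW$ with $\|v\|_{W^{1,\infty}}\le\frac14$,
\[
\big|E(\bar\eta+v,\bar\varphi+\psi)-E(\bar\eta,\bar\varphi)-\tfrac12B(w)\big|\le C\|v\|_{W^{1,\infty}}\|W\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
We first check that the first variation $\int_\Sigma F'(\bar U)W$ vanishes. As $|F'(\bar U)|\le C|\bar U|\in L^2$, we may assume that $w$ is smooth with compact support. The potential that corresponds to $(\bar\eta+sv,\bar\varphi+s\psi)$ under \eqref{flat} has $s$-derivative $\dot\Phi=\psi-zv\,\partial_3\bar\Phi$ at $s=0$. Hence the first variation equals
\begin{align*}
\int_{\Omega(\bar\eta)}D\bar\Phi\cdot D\dot\Phi
&+c\int_{\R^2}\big(\psi\,\partial_1\bar\eta-v\,\partial_1\bar\xi\big)\\
&+\int_{\R^2}v\Big(\tfrac12|D\bar\Phi|^2+\bar\eta-\sigma\dv\frac{\nabla\bar\eta}{\sqrt{1+|\nabla\bar\eta|^2}}\Big),
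\end{align*}
with the integrands over $\R^2$ evaluated on the surface. By Green's formula and the first three equations of \eqref{euler}, the first term is $-c\int(\psi-v\,\partial_3\bar\Phi)\partial_1\bar\eta$. By the fourth equation, the last term is $c\int v\,\partial_1\bar\Phi$. The three terms add up to zero because $\partial_1\bar\xi=\partial_1\bar\Phi+\partial_3\bar\Phi\,\partial_1\bar\eta$.

Now split $W=(A,p)$, with $A=(v,\nabla v)$ and $p=D\psi$. The function $F$ is a polynomial of degree two in its last three variables, with coefficients that are smooth in the first three for $\eta>-1$. Since $\bar U$ and $A$ are bounded and $1+\bar\eta+sv\ge\frac12$ for $0\le s\le1$,
\begin{align*}
\big|F'''(\bar U+sW)[W,W,W]\big|
&\le C\big(|A|^3(1+|p|)^2+|A|^2|p|(1+|p|)+|A||p|^2\big)\\
&\le C|A||W|^2 .
\end{align*}
Apply Taylor's formula at each point and integrate over $\Sigma$.
\end{proof}

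\section{Coercivity at Small-Amplitude Solitary Waves}

From now on $c=(1+\ep^2)^{-1/2}$ and $b=\sigma-\frac13$. In this section, constants do not depend on $\ep$, and $o(\cdot)$ refers to $\ep\to0$, uniformly in $w$. The KP-I lump $Q$ and its rescaling are
\[
q(y)=-\frac{8by_1}{|y|^2+3b},\qquad Q=\partial_1q,\qquad Q_\ep(x)=\ep^2Q(\ep x_1,\ep^2x_2).
\]
The waves in Theorem~\ref{main} are the following ones. We state only the bounds that we need; the full list is recorded at the start of \cite[Section 3]{stab}.

\begin{theorem}[\cite{GLLWY}]\label{exist}
For small $\ep>0$ there is a solitary wave of speed $c$ of the form
\[
\bar\eta(x)=\ep^2(\partial_1q^\ep+h)(\ep x_1,\ep^2x_2),\qquad
\bar\xi(x)=\ep\,(q^\ep+f)(\ep x_1,\ep^2x_2),
\]
where
\[
q^\ep(y)=-\frac{8\sqrt{1+\ep^2}\,b_\ep y_1}{y_2^2+(1+\ep^2)(y_1^2+3b_\ep)},\qquad b_\ep=b+\sigma\ep^2 .
\]
Here $h\in H^4$ and $\nabla f\in H^3$, and the functions $h$, $\partial_1h$, $\ep\partial_2h$, $\partial_1f$, $\ep\partial_2f$ are $O(\ep^{1/2})$ in $L^2\cap L^\infty$.
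\end{theorem}

Since $q^\ep-q$ has first and second derivatives tending to zero in $L^2\cap L^\infty$, these waves satisfy \eqref{reg} for small $\ep$, and the error $r_\ep=(\bar\eta-Q_\ep,\ \nabla\bar\eta,\ \partial_1\bar\xi-Q_\ep,\ \partial_2\bar\xi)$ obeys
\begin{equation}\label{asym}
\|r_\ep\|_{L^\infty}=o(\ep^2),\qquad\|r_\ep\|_{L^2}=o(\ep^{1/2}).
\end{equation}
For comparison, $\|Q_\ep\|_{L^\infty}=\ep^2\|Q\|_{L^\infty}$ and $\|Q_\ep\|_{L^2}=\ep^{1/2}\|Q\|_{L^2}$. Only \eqref{reg} and \eqref{asym} are used below. In particular, the waves need not be symmetric or depend continuously on $\ep$.

We first extend the uniform estimate from the surface into the fluid. Let
\[
\e=(1,0,0,1,0,0)\in\R^6
\]
be the direction in which $\eta=\partial_1\varphi$ and the other entries of $U$ vanish.

\begin{lemma}\label{bulk}
$\|\bar U-Q_\ep\e\|_{L^\infty(\Sigma)}=o(\ep^2)$.
\end{lemma}

\begin{proof}
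On the free surface, the third equation of \eqref{euler} and the chain rule give
\[
\partial_3\bar\Phi=\frac{\nabla\bar\eta\cdot\nabla\bar\xi-c\,\partial_1\bar\eta}{1+|\nabla\bar\eta|^2},\qquad
\nabla\bar\Phi=\nabla\bar\xi-\partial_3\bar\Phi\,\nabla\bar\eta .
\]
By \eqref{asym}, the field $Y=D\bar\Phi-(Q_\ep,0,0)$ is therefore $o(\ep^2)$ on $\partial\widetilde\Omega$. It tends to zero at infinity, and $|\Delta Y|=|\Delta Q_\ep|\le C\ep^4$ in $\widetilde\Omega$. The maximum principle yields
\[
|Y_j|\le\sup_{\partial\widetilde\Omega}|Y|+C\ep^4\big(4-(x_3+1)^2\big)=o(\ep^2),\qquad j=1,2,3.
\]
The lemma now follows from \eqref{flat} and \eqref{asym}.
\end{proof}

We measure perturbations by the second variation at rest, $N(w)^2:=\int_\Sigma F''(0)[W,W]$. From \eqref{F},
\[
N(w)^2=\int_\Sigma\Big(|D\psi|^2+v^2+\sigma|\nabla v|^2+2c\big(z\,\partial_1v\,\partial_z\psi-v\,\partial_1\psi\big)\Big).
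\]
We complete the squares, using $\int_0^1z^2dz=\frac13$ and $1-c^2=c^2\ep^2$:
\begin{equation}\label{squares}
\begin{aligned}
N(w)^2={}&\int_\Sigma\Big((\partial_1\psi-cv)^2+(\partial_2\psi)^2+(\partial_z\psi+cz\,\partial_1v)^2\Big)\\
&+\int_{\R^2}\Big(c^2\ep^2v^2+\big(\sigma-\tfrac{c^2}{3}\big)(\partial_1v)^2+\sigma(\partial_2v)^2\Big).
\end{aligned}
\end{equation}
As $\sigma-\frac{c^2}3\ge b>0$ and $0<1-c\le\ep^2$, it follows that
\begin{equation}\label{control}
\ep\|W\|_{L^2}+\|W-v\e\|_{L^2}\le CN(w).
\end{equation}
Thus a power of $\ep$ is lost only in the direction $\e$. This determines the leading parts of $B$ and of the linearized momentum
\[
\Pi(w)=\cP(\bar\eta,\psi|_{z=1})+\cP(v,\bar\xi).
\]

\begin{lemma}\label{leading}
For $w\in\sW$,
\begin{align}
B(w)&=N(w)^2+3\int_{\R^2}Q_\ep v^2+o(1)N(w)^2,\label{Bexp}\\
\Pi(w)&=-2\int_{\R^2}Q_\ep v+o(\ep^{-1/2})N(w).\label{Pexp}
\end{align}
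\end{lemma}

\begin{proof}
By Lemma~\ref{bulk} and Taylor's formula for $F''$ at $0$,
\[
B(w)-N(w)^2=\int_\Sigma Q_\ep F'''(0)[\e,W,W]+o(\ep^2)\|W\|_{L^2}^2 .
\]
By \eqref{control}, the last term is $o(1)N(w)^2$, and replacing $W$ by $v\e$ changes the integral by at most $C\ep^2\|W-v\e\|_{L^2}\|W\|_{L^2}\le C\ep N(w)^2$. Finally $F(s\e)=(1-c)s^2+\frac12s^3$, so $F'''(0)[\e,\e,\e]=3$. This proves \eqref{Bexp}.

By \eqref{mom} and \eqref{asym},
\begin{align*}
\Pi(w)&=\int_\Sigma\big(z\,\partial_1\bar\eta\,\partial_z\psi-\bar\eta\,\partial_1\psi-v\,\partial_1\bar\xi\big)\\
&=-\int_\Sigma Q_\ep(\partial_1\psi+v)+o(\ep^{1/2})\|W\|_{L^2}.
\end{align*}
By \eqref{control}, the last term is $o(\ep^{-1/2})N(w)$, and replacing $\partial_1\psi$ by $v$ costs at most $C\ep^{1/2}N(w)$. This proves \eqref{Pexp}.
\end{proof}

The limiting problem is posed on the space $X$ of functions $\chi$ on $\R^2$, modulo constants, with $\nabla\chi\in L^2$ and $\partial_1^2\chi\in L^2$. Its quadratic form is
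\begin{equation}\label{ell}
\ell(\chi)=\int_{\R^2}\Big(b(\partial_1^2\chi)^2+|\nabla\chi|^2+3Q(\partial_1\chi)^2\Big)dy .
\end{equation}
Lemma~\ref{KP} in the Appendix states that $\ell(\chi)>0$ whenever $\partial_1\chi$ is nonzero and orthogonal in $L^2$ to $Q$, $\partial_1Q$ and $\partial_2Q$. We now transfer this positivity to the water wave.

\begin{prop}\label{coercive}
There are $\kappa,\ep_0>0$ such that, for $0<\ep<\ep_0$,
\[
B(w)+\kappa^{-1}\ep\,\Pi(w)^2\ge\kappa N(w)^2
\qquad\text{for all }w\in\sW\text{ with }\int_{\R^2}v\,\nabla Q_\ep=0 .
\]
\end{prop}

\begin{proof}
Otherwise there are $\ep=\ep_n\to0$ and $w_n=(v_n,\psi_n)$ with
\begin{equation}\label{contra}
N(w_n)=1,\qquad\int v_n\nabla Q_\ep=0,\qquad B(w_n)+n\ep\,\Pi(w_n)^2<\tfrac1n .
\end{equation}

\emph{Step 1: Rescaling.} Define $V_n$, $\chi_n$ and $g_n$ by
\[
v_n(x)=\ep^{1/2}V_n(\ep x_1,\ep^2x_2),\qquad
\int_0^1\psi_n(x,z)\,dz=\ep^{-1/2}\chi_n(\ep x_1,\ep^2x_2),
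\]
and $g_n=\partial_1\chi_n-cV_n$. In \eqref{squares}, drop the third square and apply Jensen's inequality in $z$ to the first two. This gives
\begin{equation}\label{scaled}
\int_{\R^2}\Big(c^2V_n^2+b(\partial_1V_n)^2+(\partial_2\chi_n)^2+\sigma\ep^2(\partial_2V_n)^2+\ep^{-2}g_n^2\Big)dy\le1 .
\end{equation}
In these variables Lemma~\ref{leading} reads
\[
B(w_n)=1+3\int QV_n^2+o(1),\qquad\ep^{1/2}\Pi(w_n)=-2\int QV_n+o(1).
\]
In particular $B(w_n)$ is bounded, so \eqref{contra} forces $\ep^{1/2}\Pi(w_n)\to0$. Hence
\begin{equation}\label{limits}
\int QV_n\to0,\qquad\int V_n\nabla Q=0,\qquad 1+3\int QV_n^2\le o(1).
\end{equation}

\emph{Step 2: Compactness.} The identity $c\,\partial_2V_n=\partial_1\partial_2\chi_n-\partial_2g_n$ gives
\[
c|k_2||\widehat{V_n}|\le|k_1||\widehat{\partial_2\chi_n}|+|k_2||\widehat{g_n}| .
\]
Multiply by $|\widehat{V_n}|$, integrate, and use \eqref{scaled}:
\[
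c\int|k_2||\widehat{V_n}|^2dk\le\|\partial_1V_n\|_{L^2}\|\partial_2\chi_n\|_{L^2}+\|\ep\,\partial_2V_n\|_{L^2}\|\ep^{-1}g_n\|_{L^2}\le C .
\]
Since $V_n$ and $\partial_1V_n$ are bounded in $L^2$, the sequence $V_n$ is bounded in $H^{1/2}(\R^2)$. Along a subsequence, $V_n\to V$ weakly in $L^2$ and, by Rellich's theorem, strongly in $L^2_{\rm loc}$. As $Q$ tends to zero at infinity, $\int QV_n^2\to\int QV^2$.

\emph{Step 3: The limit.} By \eqref{scaled}, $g_n\to0$ in $L^2$ and $\nabla\chi_n$ is bounded in $L^2$. We may therefore assume that $\nabla\chi_n\rightharpoonup\nabla\chi$, where $\partial_1\chi=V$. Weak lower semicontinuity in \eqref{scaled} shows that $\chi\in X$ and
\[
\int\big(b(\partial_1^2\chi)^2+|\nabla\chi|^2\big)\le1 .
\]
By \eqref{limits}, $V$ is orthogonal to $Q$, $\partial_1Q$ and $\partial_2Q$, and $3\int QV^2\le-1$. Thus $V\ne0$ and $\ell(\chi)\le0$, contrary to Lemma~\ref{KP}.
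\end{proof}

\section{Orbital Stability via a Lyapunov Functional}

The orthogonality condition in Proposition~\ref{coercive} can be arranged by a translation. In this section, constants $C$ may depend on $\ep$, but not on $R$.

\begin{lemma}\label{modulate}
Let $\ep$ be small. For every $u\in\sF$ close enough to $\bar u$ there is $a\in\R^2$ such that
\[
\int_{\R^2}\big(\eta(\cdot+a)-\bar\eta\big)\nabla Q_\ep=0,\qquad
\|u(\cdot+a)-\bar u\|_{\sF}\le C\|u-\bar u\|_{\sF}.
\]
\end{lemma}

\begin{proof}
The integral equals $\Theta(a,\eta)=\int\eta\,\nabla Q_\ep(\cdot-a)-\int\bar\eta\,\nabla Q_\ep$, which is a $C^1$ function on $\R^2\times L^2$ vanishing at $(0,\bar\eta)$. By \eqref{asym},
\[
\partial_{a_i}\Theta_j(0,\bar\eta)=-\int\bar\eta\,\partial_i\partial_jQ_\ep
=\ep^{1+i+j}\Big(\int\partial_iQ\,\partial_jQ+o(1)\Big),\qquad i,j=1,2.
\]
This matrix is invertible for small $\ep$, because $\partial_1Q$ and $\partial_2Q$ are linearly independent. The implicit function theorem gives a zero $a$ of $\Theta(\cdot,\eta)$ with $|a|\le C\|\eta-\bar\eta\|_{L^2}$. The estimate follows, since $\|\bar u(\cdot+a)-\bar u\|_{\sF}\le C|a|$ by \eqref{reg}.
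\end{proof}

Decrease $\ep_0$ so that \eqref{reg} and Lemma~\ref{modulate} hold for $\ep<\ep_0$, and fix such an $\ep$. Define
\[
\Lambda(u)=\cH_c(u)-\cH_c(\bar u)+\kappa^{-1}\ep\big(\cP(u)-\cP(\bar u)\big)^2 .
\]
This functional is invariant under translations, and it is conserved whenever $\cH$ and $\cP$ are.

\begin{prop}\label{lyap}
There is $C_\ep\ge1$ with the following property. For every $R>0$ there is $\delta>0$ such that
\[
C_\ep^{-1}\dist(u)^2\le\Lambda(u)\le C_\ep\dist(u)^2
\qquad\text{for all }u\in\sF_R\text{ with }\dist(u)<\delta .
\]
\end{prop}

\begin{proof}
We are free to replace $u$ by a translate. Write $u-\bar u=(v,\zeta)$. All translates used below satisfy $\|u-\bar u\|_{\sF}\le C\delta$, so Agmon's inequality gives
\begin{equation}\label{agmon}
\|v\|_{W^{1,\infty}}\le C\|v\|_{H^1}^{1/2}\|v\|_{H^3}^{1/2}\le C\delta^{1/2}(1+R)^{1/2}.
\end{equation}
Thus \eqref{dirichlet} and Lemma~\ref{taylor} apply if $\delta$ is small. Moreover, if $w=(v,\psi)$ and $\psi|_{z=1}=\zeta$, then by bilinearity
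\begin{equation}\label{Pdiff}
\cP(u)-\cP(\bar u)=\Pi(w)+\cP(v,\zeta),\qquad|\cP(v,\zeta)|\le C\|v\|_{H^1}\|W\|_{L^2}.
\end{equation}

\emph{Upper bound.} Take any translate with $\|u-\bar u\|_{\sF}<\delta$. Let $\psi$ be the image of $\zeta$ under the right inverse of the trace, so that $\|W\|_{L^2}\le C\|u-\bar u\|_{\sF}$. By \eqref{dirichlet} and Lemma~\ref{taylor},
\[
\cH_c(u)-\cH_c(\bar u)\le E(\bar\eta+v,\bar\varphi+\psi)-E(\bar\eta,\bar\varphi)\le C\|W\|_{L^2}^2 .
\]
Together with \eqref{Pdiff}, this gives $\Lambda(u)\le C\|u-\bar u\|_{\sF}^2$. Now take the infimum over these translates.

\emph{Lower bound.} By Lemma~\ref{modulate}, some translate satisfies $\|u-\bar u\|_{\sF}\le C\delta$ and $\int v\,\nabla Q_\ep=0$. This time choose $\psi$ so that $\bar\varphi+\psi$ is the minimizer in \eqref{dirichlet}. By \eqref{Pdiff},
\[
\big(\cP(u)-\cP(\bar u)\big)^2\ge\tfrac12\Pi(w)^2-C\delta^2\|W\|_{L^2}^2 .
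\]
Lemma~\ref{taylor}, which requires no smallness of $\psi$, therefore gives
\[
\Lambda(u)\ge\tfrac12\big(B(w)+\kappa^{-1}\ep\,\Pi(w)^2\big)-C\big(\|v\|_{W^{1,\infty}}+\delta^2\big)\|W\|_{L^2}^2 .
\]
By Proposition~\ref{coercive} and \eqref{control}, the first term is at least $C^{-1}\|W\|_{L^2}^2$. By \eqref{agmon}, the second is at most half of this in absolute value once $\delta$ is small in terms of $R$. Finally, $\dist(u)\le\|u-\bar u\|_{\sF}\le C\|W\|_{L^2}$ by the trace inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\delta$ from Proposition~\ref{lyap} and put $\rho_0=\min\{\rho,\delta\}/(2C_\ep)$. At any time at which $\dist(u(t))<\delta$,
\[
\dist(u(t))^2\le C_\ep\Lambda(u(t))=C_\ep\Lambda(u(0))\le C_\ep^2\dist(u(0))^2<\tfrac14\min\{\rho,\delta\}^2 .
\]
Hence the continuous function $t\mapsto\dist(u(t))$ takes no value in $[\delta/2,\delta)$. It starts below $\delta/2$, so it stays there, and the displayed estimate holds on all of $[0,T)$.
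\end{proof}

\appendix
\section{The KP-I Lump}

Here we prove the positivity of the form \eqref{ell} that was used in Proposition~\ref{coercive}. In terms of $V=\partial_1\chi$, it is the quadratic form of the operator
\[
L=L_0+3Q,\qquad L_0=-b\,\partial_1^2+1+\partial_1^{-2}\partial_2^2,
\]
on $L^2(\R^2)$. The inverse of $L_0$ has the symbol
\begin{equation}\label{symbol}
m(k)=\frac{k_1^2}{bk_1^4+|k|^2}\le\min\Big\{1,\frac{1}{2\sqrt b\,|k|}\Big\}.
\end{equation}
The next statement consists of Theorems 1 and 2 of \cite{LW} (numbered as in the arXiv version), after a change of scale. The lump in that paper is $-\frac12Q(\sqrt b\,\cdot)$.

\begin{theorem}[Liu--Wei]\label{LW}
\begin{enumerate}
\item[(i)] Every smooth solution of
\[
\partial_1^2\big(b\,\partial_1^2V-V-3QV\big)-\partial_2^2V=0
\]
that tends to zero at infinity is a linear combination of $\partial_1Q$ and $\partial_2Q$.
\item[(ii)] The operator $L$ has exactly one negative eigenvalue, counted with multiplicity.
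\end{enumerate}
\end{theorem}

Since $Q$ and $m$ are bounded and vanish at infinity, $QL_0^{-1}$ is compact, and the essential spectrum of $L$ lies in $[1,\infty)$. By (ii) and the min-max principle, $\ell$ is not negative definite on any two-dimensional subspace of $X$.

\begin{lemma}\label{KP}
Let $\chi\in X$, and suppose that $V=\partial_1\chi$ is orthogonal in $L^2$ to $Q$, $\partial_1Q$ and $\partial_2Q$. If $\ell(\chi)\le0$, then $V=0$.
\end{lemma}

\begin{proof}
Write $\ell(\cdot,\cdot)$ for the bilinear form of $\ell$. For $s>0$, the rescaled lumps $q_s(y)=s^{1/2}q(s^{1/2}y_1,sy_2)$ satisfy
\[
b\,\partial_1^4q_s-s\,\partial_1^2q_s-\partial_2^2q_s-\tfrac32\partial_1\big((\partial_1q_s)^2\big)=0,
\qquad\int(\partial_1q_s)^2=s^{1/2}\int Q^2 .
\]
The function $\dot q=\partial_sq_s|_{s=1}$ is smooth, and its derivatives of order $j$ are $O(|y|^{-1-j})$, so $\dot q\in X$. Differentiating both identities at $s=1$, and using the density of $C_c^\infty$ in $X$, we find
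\[
\ell(\dot q,\theta)=-\int Q\,\partial_1\theta\quad\text{for all }\theta\in X,
\qquad\ell(\dot q)=-\tfrac14\int Q^2<0 .
\]
Thus $X=\R\dot q\oplus X_0$, where $X_0=\{\theta\in X:\int Q\,\partial_1\theta=0\}$, and the two summands are $\ell$-orthogonal. It follows that $\ell\ge0$ on $X_0$, for otherwise $\ell$ would be negative definite on a plane.

Since $\chi\in X_0$ and $\ell(\chi)\le0$, the Cauchy--Schwarz inequality for $\ell$ on $X_0$ shows that $\ell(\chi,\cdot)$ vanishes on $X_0$, and hence on $X$. This means that $b\,\partial_1^4\chi-\Delta\chi=3\partial_1(QV)$. Applying $\partial_1$, we see that $V$ solves the equation in Theorem~\ref{LW}(i) in the sense of distributions, and that $\widehat V=-3m\,\widehat{QV}$. By \eqref{symbol} and induction, $V\in H^j$ for every $j$. So $V$ is smooth and tends to zero at infinity, and it is therefore a linear combination of $\partial_1Q$ and $\partial_2Q$. Being orthogonal to both, it vanishes.
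\end{proof}

\end{document}
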